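\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{The inverse spectral problem for local weak limits\\ of finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a probability measure on $\R$. We determine when $\mu$ has the following property: for every bounded interval and every $\theta\in(0,1)$, some Benjamini--Schramm convergent sequence of finite simple graphs has a limiting eigenvalue distribution that equals $\theta\mu$ on the interval. This happens if and only if the atoms of $\mu$ are totally real algebraic integers and Galois conjugates have equal mass. In particular, the non-atomic part of $\mu$ is arbitrary. As a consequence we identify the total variation closure of the set of limiting eigenvalue distributions.
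\end{abstract}

\section{Introduction}

Take a sequence of finite graphs that converges in the local weak sense of Benjamini and Schramm \cite{BS,AL}. The eigenvalue distributions of the adjacency matrices then converge to the expected spectral measure of the limit, which is a unimodular random graph. Most work in this area starts with the graph and studies the measure (see the surveys \cite{B1,B2}). We are interested in the inverse problem: which measures occur?

One restriction is known on the atoms. L\"uck's approximation theorem \cite{Luck}, in the form given by Ab\'ert, Thom and Vir\'ag \cite{ATV} and extended to unbounded degrees in \cite{B1}, says that the mass of each point converges. So every atom is a totally real algebraic integer, and conjugate numbers have the same mass. In the other direction, Estes \cite{Estes} proved Hoffman's conjecture \cite{Hoffman} that every totally real algebraic integer is an eigenvalue of a graph (see also \cite{BEG,Kummer}), and Salez \cite{Salez1} showed that the graph can be a tree. These results locate the possible atoms but do not prescribe their masses.

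Less is known about the non-atomic part. Bordenave, Sen and Vir\'ag \cite{BSV} gave criteria for it to be nonzero. For bounded degrees, L\"uck's argument gives a logarithmic bound on the mass near zero, and Grabowski \cite{Grabowski} showed that this bound is nearly attained in integral group rings. Smith \cite{Smith} characterized the limiting distributions of the conjugates of algebraic integers in a long compact interval, but his theorem does not produce graphs. Even an approximation of a measure by spectra of finite graphs would not solve our problem, because the graphs have to converge. They cannot converge if the degree of a typical vertex grows with the accuracy of the approximation.

We solve the inverse problem on bounded intervals, when an arbitrarily small amount of mass is left free. The known restriction on the atoms turns out to be the only one. If a probability measure $\mu$ satisfies it and $\theta\in(0,1)$, then on any given bounded interval $\theta\mu$ is exactly the limiting spectral measure of a locally convergent sequence of simple graphs. This determines the closure in total variation of the set of limiting spectral measures (see Theorem~\ref{tmain} and Example~\ref{xone}).

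Most of the work concerns the case when $\mu$ has no atoms (see Theorem~\ref{tcont}). There we build graphs in generations. At each step we take many copies of the current graph and add a few vertices, through which all eigenvalues in the interval can still be adjusted independently. The proportion of such vertices can tend to zero because a symmetric matrix on $r$ vertices has about $r^2/2$ parameters. A vertex receives edges in only two steps, so the graphs converge. The degrees in the limit are finite, but we have no bound on them or on their moments. The theorem is false for bounded degrees and also for $\theta=1$ (see Example~\ref{xtwo}), and we do not describe the possible measures in those two situations.

Several of our tools have earlier sources. The passage from integer matrices to graphs goes back to Hoffman \cite{Hoffman}, and the use of trace forms and unimodular lattices to \cite{Estes,BEG}. The four squares device in Lemma~\ref{latom} is Zarhin's \cite{Zarhin}. Lemma~\ref{lstable} is a form of the transversality argument by which Colin de Verdi\`ere \cite{CdV} prescribed finitely many eigenvalues of a Laplacian.

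\section{Definitions and notation}

All graphs are simple and $[n]:=\{1,\dots,n\}$. For a finite graph $G$, let $A_G$ be its adjacency matrix and let $\mu_G$ be the uniform probability measure on the eigenvalues of $A_G$, counted with multiplicity.

Let $\cL$ be the law of a random rooted, connected, locally finite graph. Finite graphs $G_i$ \emph{converge} to $\cL$ if, for every $\rho$, the ball of radius $\rho$ around a uniform vertex of $G_i$ converges in distribution to the ball of radius $\rho$ around the root under $\cL$. Such a law $\cL$ is called \emph{sofic}. Under a sofic law the adjacency operator is almost surely essentially self-adjoint \cite[Proposition~2.2]{B1}. We write $\mu_\cL$ for the expectation of its spectral measure at the root, and
\[
\cM:=\{\mu_\cL:\cL\text{ is sofic}\}.
\]
We use the following result of \cite{ATV,B1}, as stated in \cite[Theorem~1]{Salez2}. It needs no bound on the degrees.

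\begin{theorem}\label{tKS}
If $G_i$ converges to $\cL$, then $\mu_{G_i}\to\mu_\cL$ in the Kolmogorov metric, that is, the distribution functions converge uniformly.
\end{theorem}

The set of sofic laws is closed, and disjoint unions show that it is convex. The mean of a random sofic law $\cL$ is therefore sofic, since it is almost surely the limit of averages of independent samples. By definition, $\mu_{\E\cL}=\E\mu_\cL$.

An algebraic integer is \emph{totally real} if all its Galois conjugates are real. A measure $\mu$ on $\R$ is \emph{admissible} if every atom $\alpha$ of $\mu$ is a totally real algebraic integer and $\mu(\{\alpha'\})=\mu(\{\alpha\})$ for all conjugates $\alpha'$ of $\alpha$.

Fix $R>0$ and $\theta\in(0,1)$. Let $I:=[-R,R]$ and $I^\circ:=(-R,R)$. A finite measure $\mu$ is \emph{realizable} if some element of $\cM$ has the same restriction to $I^\circ$ as $\theta\mu$. A real symmetric matrix is \emph{remote} if it has no eigenvalue in $I$.

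We shall represent integers by commuting $0$--$1$ matrices. Let $d\ge1$, $q\ge2$ and $\Omega:=[q]^d$. A \emph{line} is a set of $q$ points of $\Omega$ that agree in all but one coordinate. There are $dq^{d-1}$ lines. Let $C_i$ be the $0$--$1$ matrix that joins two points of $\Omega$ when they differ exactly in coordinate $i$, and let $J_i:=C_i+\Id$. The $J_i$ commute and have eigenvalues $0$ and $q$. Fix a common orthonormal eigenbasis, and call a basis vector \emph{balanced} if every $J_i$ annihilates it. There are $(q-1)^d$ balanced basis vectors. Each of the others lies in the range of some $J_i$, hence in the span of the indicator functions of lines.

For an integer $k$ with $|k|<d$, define
\begin{equation}\label{eS}
S_k:=\begin{cases}
C_1+\dots+C_{|k|}&\text{if }k\le0,\\
(C_1+\dots+C_k)\,C_d&\text{if }k>0,
\end{cases}
\end{equation}
so that $S_0=0$. This is a symmetric $0$--$1$ matrix with zero diagonal, and $S_k\varphi=k\varphi$ for every balanced $\varphi$. For $0<K<d$ the eigenvalues of $S_{-K}$ have the form $-K+jq$ with $j\ge0$. Thus
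\begin{equation}\label{elarge}
\text{if }q\ge2K,\text{ then every eigenvalue $s$ of }S_{-K}\text{ satisfies }|s|\ge K.
\end{equation}
For a symmetric integer matrix $M$ whose entries have absolute value less than $d$, let $S[M]$ be the block matrix $(S_{M_{ab}})_{a,b}$. It is the adjacency matrix of a graph.

\section{Main results}

We begin with the operations that preserve realizability.

\begin{remark}\label{rmix}
By \eqref{elarge} with $K>R$, some finite graph has a remote adjacency matrix. Let $\cL_*$ be its law under uniform rooting. It shows that the zero measure is realizable. Mixing laws, we see that $\sum_ja_j\mu_j$ is realizable whenever the $\mu_j$ are realizable probability measures, $a_j\ge0$ and $\sum_ja_j\le1$.

Suppose next that $\cL$ is a random sofic law and $\Theta$ is a random variable with values in $[\theta,1]$. Then $\E[\Theta^{-1}\mu_\cL]$ is realizable, by means of the sofic law
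\[
\E\bigl[(\theta/\Theta)\cL+(1-\theta/\Theta)\cL_*\bigr].
\]
\end{remark}

The first lemma turns an integer matrix into a graph without creating new eigenvalues in $I$.

\begin{lemma}\label{lgraph}
Let $M$ be a symmetric integer matrix indexed by a finite set $V$, and let $\varepsilon>0$. There are a finite set $\widehat\Omega$, an orthonormal basis of $\R^{\widehat\Omega}$ and a graph $G$ on $V\times\widehat\Omega$ such that $A_G$ preserves $\R^V\otimes\psi$ for every basis vector $\psi$. For a proportion at least $1-\varepsilon$ of the $\psi$ it acts there as $M$, and for the others it acts as a remote matrix.
\end{lemma}

\begin{proof}
Choose $d>\max|M_{ab}|$ and $q\ge\max(2,d/\varepsilon)$, and let $\Omega=[q]^d$. Choose an integer $K>\|S[M]\|+R$. Let $\Omega':=[2dK]^{dK}$, with its coordinates indexed by $(i,l)\in[d]\times[K]$, and let $C'_{i,l}$ be the corresponding matrices on $\Omega'$. Put $\widehat\Omega:=\Omega\times\Omega'$ and
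\[
A:=S[M]\otimes\Id+\sum_{i=1}^d\sum_{l=1}^K\Id\otimes J_i\otimes C'_{i,l}.
\]
The first term does not change the $\Omega'$-coordinates, and the term indexed by $(i,l)$ changes only the coordinate $(i,l)$ among them. So the terms have disjoint supports, and $A$ is the adjacency matrix of a graph.

Let $\varphi$ and $\varphi'$ be basis vectors for $\Omega$ and $\Omega'$, and let $b$ be the number of $i$ with $J_i\varphi\ne0$. On $\R^V\otimes\varphi\otimes\varphi'$ the matrix $A$ acts as
\[
M_\varphi+q(2dKj-bK)\,\Id,
\]
where $j\ge0$ is an integer and $\|M_\varphi\|\le\|S[M]\|$. If $b=0$, then $j=0$ and $M_\varphi=M$. This is the case for a proportion $(1-1/q)^d\ge1-\varepsilon$ of the basis vectors. If $1\le b\le d$, then $|2dKj-bK|\ge K$, and the matrix is remote.
\end{proof}

The second lemma provides the integer matrices needed for the atoms.

\begin{lemma}\label{latom}
Let $\alpha$ be a totally real algebraic integer and let $\varepsilon>0$. There is a symmetric integer matrix $M$ such that every eigenvalue of $M$ in $I$ is a conjugate of $\alpha$, and a proportion at least $1-\varepsilon$ of all its eigenvalues are conjugates of $\alpha$.
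\end{lemma}

\begin{proof}
Let $f$ be the minimal polynomial of $\alpha$, let $k$ be its degree and let $c:=f'(\alpha)$. By Euler's lemma \cite[Chapter~III, \S6]{SerreLF}, the dual of $\Z[\alpha]$ for the trace form of $\mathbb{Q}(\alpha)$ is $c^{-1}\Z[\alpha]$. In other words, $\Tr(xy/c)$ is a unimodular integral form on $\Z[\alpha]$.

Let $\Delta\ge1$ be the absolute value of the norm of $c$, so that $c':=\Delta/c\in\Z[\alpha]$. Write $\Delta-1$ as a sum of four squares. Multiplication by the corresponding quaternion is a $4\times4$ integer matrix $F$ with $FF^T=F^TF=(\Delta-1)\Id$. Hence
\[
\Gamma:=\begin{pmatrix}c\,\Id&F\\F^T&c'\,\Id\end{pmatrix}
\quad\text{has the inverse}\quad
\begin{pmatrix}c'\,\Id&-F\\-F^T&c\,\Id\end{pmatrix}
\]
over $\Z[\alpha]$. The upper left block of $\Gamma/c$ is $\Id$, and its Schur complement is $c^{-2}\Id$. So $\Gamma/c$ is positive definite under every real embedding of $\mathbb{Q}(\alpha)$. It follows that $L:=\Z[\alpha]^8$, with the form $\Tr(v^T\Gamma w/c)$, is a positive definite unimodular lattice of rank $8k$. Multiplication by $\alpha$ is self-adjoint on $L$.

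Take the orthogonal sum of $N$ copies of $L$ and one copy of $\Z$ with the form $-xy$. An odd indefinite unimodular lattice has an orthogonal basis \cite[Chapter~V, Theorem~4]{Serre}. So this sum has a basis with Gram matrix $\Sigma=\diag(1,\dots,1,-1)$. Let $M_1$ be the matrix, in this basis, of the map that is multiplication by $\alpha$ on the copies of $L$ and zero on the last summand. Then $M_2:=\Sigma M_1$ is a symmetric integer matrix of order $8kN+1$, and it differs from $M_1$ only in the last row. Each root of $f$ has an eigenspace of dimension at least $8N$ for $M_1$, hence at least $8N-1$ for $M_2$.

Take $N$ so large that $k(8N-1)/(8kN+1)\ge1-\varepsilon$. Finally let $M:=M_2+tf(M_2)^2$ for a large integer $t$. This keeps the eigenvalues that are roots of $f$ and moves all the others beyond $R$.
\end{proof}

We can now prove the main theorem. For the non-atomic part we use Theorem~\ref{tcont}, whose proof depends on this section only through Remark~\ref{rmix} and Lemma~\ref{lgraph}.

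\begin{theorem}\label{tmain}
Let $\mu$ be a Borel probability measure on $\R$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\mu$ is admissible.
\item[(ii)] For all $R>0$ and $\theta\in(0,1)$ there is a sofic law $\cL$ such that $\mu_\cL(E)=\theta\mu(E)$ for every Borel set $E\subset(-R,R)$.
\item[(iii)] $\mu$ belongs to the closure of $\cM$ in total variation.
\item[(iv)] $\mu$ is a limit in the Kolmogorov metric of measures $\mu_G$ of finite graphs.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Fix $R$ and $\theta$. Let $\alpha$ be a totally real algebraic integer and let $u_\alpha$ be the uniform probability measure on its conjugates. Apply Lemma~\ref{latom} and then Lemma~\ref{lgraph}, with $(1-\varepsilon)^2\ge\theta$. Conjugate eigenvalues of an integer matrix have the same multiplicity. So the resulting graph satisfies $\mu_G=\Theta u_\alpha$ on $I$ for a number $\Theta\in[\theta,1]$. By Remark~\ref{rmix}, $u_\alpha$ is realizable.

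Since $\mu$ is admissible, it agrees on $I^\circ$ with a measure
\[
a_0\nu+\sum_{j\ge1}a_ju_{\alpha_j},\qquad a_j\ge0,\quad\sum_{j\ge0}a_j\le1,
\]
where $\nu$ is a non-atomic probability measure on $I^\circ$. By Theorem~\ref{tcont}, $\nu$ is realizable. By Remark~\ref{rmix}, so is $\mu$.

(ii)$\Rightarrow$(iii). Both $\mu$ and $\mu_\cL$ dominate the restriction of $\theta\mu$ to $(-R,R)$, whose mass can be made arbitrarily close to $1$.

(iii)$\Rightarrow$(iv). This follows from Theorem~\ref{tKS}.

(iv)$\Rightarrow$(i). Each $\mu_G$ is admissible, because the characteristic polynomial of $A_G$ is monic, has integer coefficients and has only real roots. Under convergence in the Kolmogorov metric the mass of every point converges. Hence the limit is admissible.
\end{proof}

\begin{example}\label{xone}
The measure $\frac12(\delta_{\sqrt2}+\delta_{-\sqrt2})$ is admissible, while $\delta_{\sqrt2}$ and $\delta_{1/2}$ are not. No element of $\cM$ charges the point $1/2$. On the other hand, for every $\delta>0$ the uniform measure on $[1/2,1/2+\delta]$ is admissible. So there is a convergent sequence of graphs in whose limit $99\%$ of the spectrum is spread exactly uniformly over this interval, and the remaining $1\%$ lies as far from the origin as we wish.
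\end{example}

\section{A special case: measures without atoms}

It remains to prove the following theorem.

\begin{theorem}\label{tcont}
Let $R>0$ and $\theta\in(0,1)$, and let $\nu$ be a non-atomic probability measure on $(-R,R)$. There is a sofic law $\cL$ such that the restriction of $\mu_\cL$ to $(-R,R)$ is $\theta\nu$.
\end{theorem}

\begin{corollary}\label{cnull}
A Borel set $E\subset\R$ is null for every measure in $\cM$ if and only if it is countable and contains no totally real algebraic integer. If $E$ is uncountable, then $\sup_{\mu\in\cM}\mu(E)=1$.
\end{corollary}

\begin{proof}
An uncountable Borel set contains a Cantor set, which carries a non-atomic probability measure. Apply Theorem~\ref{tcont} to this measure. For countable sets use Theorem~\ref{tmain}.
\end{proof}

Before the proof, we show that neither the factor $\theta$ nor the unbounded degrees can be avoided.

\begin{example}\label{xtwo}
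If $\mu_\cL$ has bounded support, then its mean is the expected diagonal entry of the adjacency operator, which is zero. Hence Theorem~\ref{tcont} fails for $\theta=1$ when $\nu$ is uniform on $[1,2]$.

Now let $G$ have degrees at most $\Delta$. The product of its nonzero eigenvalues is a nonzero integer, and each has absolute value at most $\Delta$. This gives L\"uck's bound
\[
\mu_G\bigl((0,\delta)\bigr)\le\frac{\log\Delta}{\log(1/\delta)},\qquad0<\delta<1,
\]
which passes to weak limits. If $\nu((0,\delta))=1/\log\log(1/\delta)$ for small $\delta$, then no positive multiple of $\nu$ can be obtained near zero from graphs of bounded degree. Theorem~\ref{tcont} nevertheless applies to $\nu$.
\end{example}

We turn to the proof. For a subspace $U$ of $\R^n$, let $P_U$ be the orthogonal projection on $U$, and let $\Sym(U)$ be the space of real symmetric matrices $Y$ with $Y=P_UYP_U$. Let $W$ be a real symmetric matrix on $\R^n$ and let $\lambda=(\lambda_1,\dots,\lambda_m)$ have distinct coordinates in $I^\circ$. We say that $(W,U)$ \emph{controls} $\lambda$ if
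\begin{enumerate}
\item[(i)] the eigenvalues of $W$ in $I$ are exactly $\lambda_1,\dots,\lambda_m$, and they are simple;
\item[(ii)] for corresponding unit eigenvectors $u_j$, the tensors $P_Uu_j\otimes P_Uu_j$, $j\in[m]$, are linearly independent.
\end{enumerate}
The derivative at $Y=0$ of these eigenvalues of $W+Y$ is $Y\mapsto(\langle u_j,Yu_j\rangle)_j$. So (ii) says that this derivative maps $\Sym(U)$ onto $\R^m$. Define
\[
\Lambda_m(W,U):=\{\lambda\in\R^m:(W+Y,U)\text{ controls }\lambda\text{ for some }Y\in\Sym(U)\}.
\]
For $O\subset\R^m$, let $O^{(p)}$ be the set of points of $O^p\subset\R^{pm}$ whose $pm$ coordinates are distinct.

\begin{remark}\label{rsum}
Suppose that, for some $Y_0\in\Sym(U)$, the matrix $W+Y_0$ is an orthogonal direct sum of matrices $W_1,\dots,W_p$ and possibly some remote matrices. Suppose also that for each $i$ there is a subspace $U_i\subset U$ of the domain of $W_i$ with $O\subset\Lambda_m(W_i,U_i)$. Then
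\[
O^{(p)}\subset\Lambda_{pm}(W,U).
\]
Indeed, we can perturb each $W_i$ separately. Condition (ii) then holds for $\bigoplus_iU_i$, because the summands are orthogonal, and therefore for the larger space $U$.
\end{remark}

Control survives a small change of the matrix, even if very large eigenvalues are added.

\begin{lemma}\label{lstable}
Assume that $(W,U)$ controls $\lambda\in\R^m$, where $W$ acts on $\R^n$. Let $h\ge0$ be an integer, and let $z>R$ not be an eigenvalue of $W$. There are a neighborhood $O$ of $\lambda$ and $\delta>0$ such that $O\subset\Lambda_m(W',U)$ for every symmetric matrix $W'$ on $\R^n\oplus\R^h$ for which $W'-z$ is invertible and
\begin{equation}\label{eres}
\bigl\|(W'-z)^{-1}-(W-z)^{-1}\oplus0\bigr\|<\delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_0:=(W-z)^{-1}\oplus0$. For symmetric $Z$ near $Z_0$ and small $Y\in\Sym(U)$, the matrix $\Phi(Z,Y):=Z(\Id+YZ)^{-1}$ is symmetric and depends smoothly on $(Z,Y)$. If $Z=(W'-z)^{-1}$, then $\Phi(Z,Y)=(W'+Y-z)^{-1}$.

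The map $x\mapsto1/(x-z)$ sends $I$ onto a compact interval $I'$ that does not contain $0$. The matrix $Z_0$ has exactly $m$ eigenvalues in $I'$, and they are simple and lie in the interior. The same holds for $\Phi(Z,Y)$ when $(Z,Y)$ is near $(Z_0,0)$. Write these eigenvalues as $1/(\ell_j(Z,Y)-z)$. The functions $\ell_j$ are smooth. The eigenprojections are continuous, so the independence in (ii) persists.

Since $\Phi(Z_0,Y)=(W+Y-z)^{-1}\oplus0$, the number $\ell_j(Z_0,Y)$ is the eigenvalue of $W+Y$ near $\lambda_j$. Hence the derivative of $(\ell_1,\dots,\ell_m)$ in $Y$ at $(Z_0,0)$ is onto. By the implicit function theorem, the equations $\ell_j(Z,Y)=\lambda'_j$ have a small solution $Y$ for all $(Z,\lambda')$ near $(Z_0,\lambda)$.
\end{proof}

The next lemma reduces the dimension needed for control. It replaces $k^2$ spaces of dimension at most $r$ by one space of dimension $2kr$.

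\begin{lemma}\label{lregister}
Let $B$ be a real $n\times r$ matrix with column space $U$. For $a,b\in[k]$, assume that $(W_{ab},U)$ controls $\lambda^{ab}\in\R^m$, and that the concatenation $\lambda\in\R^{k^2m}$ of these vectors has distinct coordinates. In $(\R^n)^{k^2}\oplus(\R^r)^{2k}$ let
\[
U_0:=U^{k^2}\oplus0\quad\text{and}\quad U_1:=0\oplus(\R^r)^{2k}.
\]
There is $Y\in\Sym(U_0\oplus U_1)$ such that $(W,U_1)$ controls $\lambda$, where $W:=\bigl(\bigoplus_{a,b}W_{ab}\oplus0\bigr)+Y$.
\end{lemma}

\begin{proof}
Call the $2k$ summands $\R^r$ \emph{registers}. Let $t:=R+1$ and $W_0:=\bigoplus_{a,b}W_{ab}\oplus t\,\Id$. Then $(W_0,U_0)$ controls $\lambda$. Let $E$ be the symmetric matrix that has the block $B$, and its transpose, between the summand $(a,b)$ and each of the registers $a$ and $k+b$, and is zero elsewhere. It belongs to $\Sym(U_0\oplus U_1)$.

By the implicit function theorem there is a continuous path $Y(s)\in\Sym(U_0)$ with $Y(0)=0$ such that, for small $s$, the matrix
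\[
W_s:=W_0+sE+Y(s)
\]
satisfies condition (i) for $\lambda$. Choose its unit eigenvector $u_{abj}(s)$ for $\lambda^{ab}_j$ to be continuous in $s$. Projecting the eigenvalue equation on $U_1$, we get
\begin{equation}\label{eproj}
(\lambda^{ab}_j-t)\,P_{U_1}u_{abj}(s)=s\,w_{abj}(s),\qquad\text{where }w_{abj}(s):=P_{U_1}Eu_{abj}(s).
\end{equation}

The vector $u_{abj}(0)$ is an eigenvector of $W_{ab}$ and lies in the summand $(a,b)$. Thus $w_{abj}(0)$ equals $v_{abj}:=B^Tu_{abj}(0)$ in the registers $a$ and $k+b$, and vanishes in the other registers. The $(a,k+b)$ block of a linear combination $\sum_{a',b',j}c_{a'b'j}\,w_{a'b'j}(0)\otimes w_{a'b'j}(0)$ is therefore
\[
\sum_jc_{abj}\,v_{abj}\otimes v_{abj}.
\]
Now $B^T=B^TP_U$, the map $B^T$ is injective on $U$, and $(W_{ab},U)$ controls $\lambda^{ab}$. So this block vanishes only if $c_{abj}=0$ for all $j$. Hence the $k^2m$ tensors $w_{abj}(s)\otimes w_{abj}(s)$ are independent for $s=0$, and then for all small $s$. By \eqref{eproj}, $(W_s,U_1)$ controls $\lambda$ for small $s\ne0$.
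\end{proof}

A \emph{graph with ports} is a finite graph $G$ together with a list of $r$ sets of vertices, called \emph{ports}. We denote it by $(G,B)$, where the columns of $B$ are the indicator functions of the ports. We write $\Lambda_m(G,B):=\Lambda_m(A_G,U)$, where $U$ is the column space of $B$. The following lemma starts the construction.

\begin{lemma}\label{lstart}
Let $k\ge2$ satisfy $(k-1)^2\ge\theta k(k+8)$, and let $\lambda\in\R^{k^2}$ have distinct nonzero coordinates in $I^\circ$. There are a neighborhood $O$ of $\lambda$, an integer $p\ge1$, and a graph with ports $(G,B)$, having $n$ vertices and $r$ ports, such that
\[
O^{(p)}\subset\Lambda_{pk^2}(G,B)\quad\text{and}\quad\frac{pk^2}{n+3r}\ge\theta.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lregister} with $B=(1)$ to the $1\times1$ matrices given by the coordinates of $\lambda$. We get a symmetric matrix $W$ of order $k^2+2k$ such that $(W,U_1)$ controls $\lambda$, where $U_1$ is spanned by the last $2k$ coordinate vectors. Since no coordinate of $\lambda$ is zero, $W$ is invertible. By Lemma~\ref{lstable} with $h=0$, there is a neighborhood $O$ of $\lambda$ such that $O\subset\Lambda_{k^2}(W',U_1)$ for all symmetric $W'$ close to $W$.

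For a large integer $K$, let $T$ be the $k\times k$ matrix with $1$ on the diagonal, $K$ on the superdiagonal and $0$ elsewhere. Its determinant is $1$, so $(TT^T)^{-1}$ is a symmetric integer matrix. The singular values of $T-\Id$ are $K,\dots,K,0$, and those of $T$ differ from them by at most $1$. Hence the eigenvalues $\tau_1,\dots,\tau_k$ of $K^2(TT^T)^{-1}$ satisfy
\[
\tau_1,\dots,\tau_{k-1}\to1\quad\text{and}\quad\tau_k\to\infty\qquad\text{as }K\to\infty.
\]
Let $D$ be the symmetric integer matrix obtained by rounding down the entries of $K^2W$, and let
\[
M:=D\otimes(TT^T)^{-1}.
\]
Diagonalizing the second factor writes $M$ as the orthogonal sum of the matrices $\tau_lK^{-2}D$, $l\in[k]$. For large $K$ the first $k-1$ of them are close to $W$, and the last is remote because $W$ is invertible.

Let $G$ be the graph that Lemma~\ref{lgraph} gives for $M$ and $\varepsilon=1/k$. Its vertex set is $[k^2+2k]\times[k]\times\widehat\Omega$. As ports take the single vertices whose first coordinate is among the last $2k$. Then $A_G$ is an orthogonal sum of remote matrices and of $p\ge(k-1)(1-1/k)|\widehat\Omega|$ matrices close to $W$, and the span of the ports contains the copy of $U_1$ in each of the latter. Remark~\ref{rsum} gives the first assertion. Since $n+3r=(k^2+8k)k|\widehat\Omega|$, the second follows from the choice of $k$.
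\end{proof}

Let $(G,B)$ have $r$ ports. We call $(G',B')$ an \emph{$N$-fold successor} of $(G,B)$ if
\begin{enumerate}
\item[(S1)] $G'$ contains the disjoint union of $N$ copies of $G$ as an induced subgraph, and has $3rN/2$ other vertices, which we call \emph{new};
\item[(S2)] a vertex in a copy of $G$ has a new neighbor only if it belongs to a port of that copy;
\item[(S3)] $(G',B')$ has $rN/2$ ports, and they consist of new vertices.
\end{enumerate}
The inductive step replaces the real perturbation on the old ports by actual edges.

\begin{lemma}\label{lstep}
Let $\lambda\in\Lambda_m(G,B)^{(64)}$. There are a neighborhood $O$ of $\lambda$ in $\R^{64m}$, an integer $p\ge1$ and a $64p$-fold successor $(G',B')$ of $(G,B)$ such that
\[
O^{(p)}\subset\Lambda_{64pm}(G',B').
\]
\end{lemma}

\begin{proof}
Let $\widetilde G$ consist of $64$ disjoint copies of $G$ and $16r$ extra isolated vertices, and let $\widetilde A$ be its adjacency matrix. Give it $80r$ ports, namely the ports of the copies and the singletons of the extra vertices. Let $\widetilde B$ be the matrix of these ports, and let $U_1$ be the coordinate subspace of the extra vertices.

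Every symmetric matrix whose range lies in the column space of $\widetilde B$ has the form $\widetilde BX\widetilde B^T$ with $X$ symmetric. So Lemma~\ref{lregister} with $k=8$ gives a matrix
\[
W=\widetilde A+\widetilde BX\widetilde B^T
\]
such that $(W,U_1)$ controls $\lambda$. Fix $z>R$ that is not an eigenvalue of $W$, and take $O$ and $\delta$ from Lemma~\ref{lstable} with $h=80r$. Invertible matrices are dense among symmetric matrices. Hence there is an invertible symmetric $\Xi$ such that $W_*:=\widetilde A-\widetilde B\Xi^{-1}\widetilde B^T$ satisfies $\|(W_*-z)^{-1}-(W-z)^{-1}\|<\delta/2$.

For real $s\ne0$ and a symmetric matrix $D$ of order $80r$, let
\[
H(s,D):=\begin{pmatrix}\widetilde A&s\widetilde B\\s\widetilde B^T&D\end{pmatrix}
\quad\text{and}\quad
L_s:=\begin{pmatrix}\Id&0\\0&s^{-1}\Id\end{pmatrix}.
\]
As $|s|\to\infty$ and $s^{-2}D\to\Xi$, we have
\[
L_s\bigl(H(s,D)-z\bigr)L_s\to\begin{pmatrix}\widetilde A-z&\widetilde B\\\widetilde B^T&\Xi\end{pmatrix}.
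\]
By the Schur complement formula, the limit is invertible and the upper left block of its inverse is $(W_*-z)^{-1}$. Since $L_s\to\Id\oplus0$, it follows that $(H(s,D)-z)^{-1}\to(W_*-z)^{-1}\oplus0$. Thus $H(s,D)$ eventually satisfies \eqref{eres}. Take a large integer $K$, and from now on let $D$ be obtained by rounding down the entries of $K^2\Xi$. Then
\begin{equation}\label{eblocks}
O\subset\Lambda_{64m}\bigl(H(-K,D),U_1\bigr)\quad\text{and}\quad
O\subset\Lambda_{64m}\bigl(H(s,s^2\Xi),U_1\bigr)\ \text{ for all }|s|\ge K.
\end{equation}

Choose an integer $d$ larger than $K$ and than all $|D_{ab}|$. Let $q:=5d$, $\Omega:=[q]^d$ and $p:=q^d$. Using the matrices \eqref{eS}, define $G'$ on the vertex set $(V(\widetilde G)\sqcup[80r])\times\Omega$ by
\[
A_{G'}:=\begin{pmatrix}\widetilde A\otimes\Id&\widetilde B\otimes S_{-K}\\
\widetilde B^T\otimes S_{-K}&S[D]\end{pmatrix}.
\]
This is a symmetric $0$--$1$ matrix with zero diagonal. The ports of $G'$ are of two kinds:
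\begin{itemize}
\item the $16rp$ singletons $\{(v,x)\}$, where $v$ is an extra vertex and $x\in\Omega$;
\item the products of a point of $[80r]$ with a line of $\Omega$, of which there are $80r\,dq^{d-1}=16rp$.
\end{itemize}
The graph $G'$ contains $N=64p$ copies of $G$. It has $96rp=3rN/2$ other vertices and $32rp=rN/2$ ports. So (S1)--(S3) hold.

Let $U'$ be the span of the ports of $G'$. The basis of $\R^\Omega$ decomposes $A_{G'}$ into $p$ blocks $H(s_\varphi,D_\varphi)$, one for each basis vector $\varphi$. By \eqref{elarge}, $|s_\varphi|\ge K$. If $\varphi$ is balanced, the block is $H(-K,D)$. If it is not, then $\R^{80r}\otimes\varphi\subset U'$, thanks to the ports of the second kind. So by adding an element of $\Sym(U')$ we can replace $D_\varphi$ by $s_\varphi^2\Xi$ in all unbalanced blocks, without changing anything else. Every block is then one of the matrices in \eqref{eblocks}. The ports of the first kind give $U_1\otimes\varphi\subset U'$ for every $\varphi$. Remark~\ref{rsum} completes the proof.
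\end{proof}

Any sequence of successors converges, however fast the degrees of the new vertices grow.

\begin{lemma}\label{llimit}
For $i\ge0$, let $(G_{i+1},B_{i+1})$ be an $N_i$-fold successor of $(G_i,B_i)$. Let $n_i$ and $r_i$ be the numbers of vertices and ports of $(G_i,B_i)$, and let $c_i:=N_0\cdots N_{i-1}$, with $c_0=1$. Then
\begin{equation}\label{ecount}
r_i=2^{-i}c_ir_0,\qquad n_i=c_i\bigl(n_0+3r_0(1-2^{-i})\bigr),
\end{equation}
and $G_i$ converges to a sofic law.
\end{lemma}

\begin{proof}
The formulas \eqref{ecount} follow by induction from (S1) and (S3). Say that the vertices of $G_0$ have generation $0$ and the new vertices of $G_i$ have generation $i$, and let copies inherit generations. The ports of $G_i$ lie in generation $i$. By (S2), the generations of adjacent vertices differ by at most one.

For $i\ge j$, the vertices of generation at most $j$ induce in $G_i$ a disjoint union of copies of $G_j$. The ball of radius $\rho$ around a vertex of generation $g$ lies in the generations up to $g+\rho$. Hence the law of this ball, for a uniform vertex of generation $g$ in $G_i$, is the same for all $i\ge g+\rho$.

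By \eqref{ecount}, the proportion of vertices of generation $g$ tends to $n_0/(n_0+3r_0)$ if $g=0$, and to $3r_02^{-g}/(n_0+3r_0)$ if $g\ge1$. These limits add up to $1$. So for each $\rho$ the law of the ball around a uniform vertex converges to a probability measure on finite rooted graphs. These measures are consistent in $\rho$ and define the limit.
\end{proof}

We now choose the eigenvalues at random, so that on average they have exactly the distribution $\nu$.

\begin{proof}[Proof of Theorem~\ref{tcont}]
A \emph{cell} is a half-open dyadic interval $C$ with $\nu(C)>0$. Let $\nu_C$ be $\nu$ conditioned on $C$. A \emph{state} consists of a graph with ports $(G,B)$ and a list of cells $C_1,\dots,C_m$, possibly with repetitions, such that
\[
\nu_{C_1}\otimes\dots\otimes\nu_{C_m}\text{-almost every point belongs to }\Lambda_m(G,B).
\]
The \emph{mean measure} of the state is $\sigma:=m^{-1}\sum_j\nu_{C_j}$. There are countably many states. We construct a random sequence of states, with mean measures $\sigma_i$, such that each graph with ports is a successor of the previous one, the cells of the $i$th state have length at most $2^{-i}$, and
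\begin{equation}\label{emean}
\E\sigma_i=\nu\qquad\text{for all }i\ge0.
\end{equation}

For the initial state, take $k$ as in Lemma~\ref{lstart} and let $\pi:=\nu^{\otimes k^2}$. Since $\nu$ has no atoms, $\pi$-almost every $\lambda$ satisfies the hypothesis of that lemma. Call a half-open dyadic cube of side at most $1$ \emph{suitable} if it is contained in one of the neighborhoods $O$ given by the lemma. The maximal suitable cubes are disjoint, there are countably many of them, and they cover $\pi$-almost every point. For each of them, fix such an $O$ together with its integer $p$ and its graph with ports.

Choose a maximal suitable cube $Q$ with probability $\pi(Q)$. Take its graph with ports, and as cells take the sides of $Q$, with the whole list repeated $p$ times. Almost every point of $Q^p$ has distinct coordinates, and so lies in $O^{(p)}$. Thus we have a state. Its mean measure is the average of the one-dimensional marginals of $\pi(\,\cdot\mid Q)$. Averaging over $Q$ gives \eqref{emean} for $i=0$.

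Given the $i$th state, with cells $C_1,\dots,C_m$, let $\pi:=(\nu_{C_1}\otimes\dots\otimes\nu_{C_m})^{\otimes64}$. Then $\pi$-almost every $\lambda$ satisfies the hypothesis of Lemma~\ref{lstep}. This time call a dyadic cube suitable if it has side at most $2^{-i-1}$, is contained in $(C_1\times\dots\times C_m)^{64}$, and is contained in one of the neighborhoods given by Lemma~\ref{lstep}. Choose a maximal suitable cube $Q$ and form the next state exactly as before. Again $\sigma_{i+1}$ is the average of the marginals of $\pi(\,\cdot\mid Q)$, so its conditional expectation is $\sigma_i$. This proves \eqref{emean}.

Let $(G_i,B_i)$ be the resulting graphs with ports. We use the notation of Lemma~\ref{llimit}, and let $m_i$ be the number of cells of the $i$th state, so that $m_i=c_im_0$. By that lemma, $G_i$ converges to a random sofic law $\cL$, and
\begin{equation}\label{eratio}
\frac{r_i}{n_i}\to0,\qquad\frac{m_i}{n_i}\to\Theta:=\frac{m_0}{n_0+3r_0}.
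\end{equation}
By Lemma~\ref{lstart}, $\Theta\in[\theta,1]$.

Let $g$ be a continuously differentiable function with compact support in $I^\circ$. By the definition of a state, there is a symmetric matrix $Y$ of rank at most $r_i$ such that the eigenvalues of $A_{G_i}+Y$ in $I$ are points $\lambda_j\in C_j$, one for each cell in the list of the $i$th state. By interlacing, the eigenvalue counting functions of $A_{G_i}$ and $A_{G_i}+Y$ differ by at most $r_i$. Therefore
\[
\Bigl|\,n_i\int g\,d\mu_{G_i}-m_i\int g\,d\sigma_i\Bigr|
\le r_i\int|g'(x)|\,dx+m_i2^{-i}\|g'\|_\infty.
\]
Divide by $n_i$ and use \eqref{eratio} and Theorem~\ref{tKS}. We get
\[
\int g\,d\sigma_i\to\Theta^{-1}\int g\,d\mu_\cL.
\]
By \eqref{emean} and bounded convergence, $\E[\Theta^{-1}\int g\,d\mu_\cL]=\int g\,d\nu$. Since $g$ was arbitrary, $\E[\Theta^{-1}\mu_\cL]$ agrees with $\nu$ on $I^\circ$. By Remark~\ref{rmix}, $\nu$ is realizable.
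\end{proof}

Two questions remain open. First, the law that we construct is a mixture. Can the law in Theorem~\ref{tmain}(ii) always be taken to be an extreme point of the set of unimodular laws?

Second, Example~\ref{xtwo} shows that a bound on the degrees forces some regularity. Which measures on a bounded interval are proportional there to the spectral measure of a limit of graphs of bounded degree?

\end{document}
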